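\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\fnl}{f_{\rm NL}}
\newcommand{\gnl}{g_{\rm NL}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{On Non-Gaussianity in the Curvaton Scenario for an Arbitrary Decay Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytic predictions for non-Gaussianity in the curvaton scenario rely on an instantaneous decay, while gradual decays have been treated numerically. We determine the exact range of the non-linear parameter $\fnl$, as a function of the transfer coefficient $r$, when the distribution of lifetimes is arbitrary. For any number of free curvatons we prove that $\fnl>5/(4r)-5/2$, and hence that $\fnl>-5/4$. For a single curvaton we also find the optimal upper bound. The two bounds differ by less than $5/18$, every value between them occurs, and the standard formula lies strictly above both. The bounds extend to the fully non-linear curvature perturbation. As a byproduct, we show that a constant decay width gives $\gnl/\fnl\to-\frac{20}{3}(1-1/\pi)$ at small $r$, in place of the sudden-decay value $-10/3$.
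\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts for the origin of cosmological perturbations, but the field that drives it need not be the one that generates them. In the curvaton scenario \cite{curv} a second light field $\sigma$ fluctuates during inflation and later oscillates as pressureless matter. Its fluctuations become adiabatic when it decays into radiation. At linear order the outcome is described by one number, the transfer coefficient $r$ in $\zeta^{(1)}=r\zeta^{(1)}_\sigma$.

The main signature of the mechanism is local non-Gaussianity \cite{LUW}, which we parametrize as
\be
\zeta=\zeta^{(1)}+\tfrac35\fnl\,(\zeta^{(1)})^2+\tfrac{9}{25}\gnl\,(\zeta^{(1)})^3+\dots
\ee
Bartolo, Matarrese and Riotto \cite{BMR} computed it with all second-order gravitational terms included, assuming that the curvaton decays suddenly. In the present convention\footnote{The second-order variable of Ref.~\cite{BMR} is $\zeta^{(2)}=(2+\frac65\fnl)(\zeta^{(1)})^2$. Its conversion into the gravitational potential takes place after the decay and is not affected by our results.} they found
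\be
\label{SD}
\fnl^{\rm SD}=\frac{5}{4r}-\frac53-\frac{5r}{6}\,.
\ee
This was rederived with the $\delta N$ formalism in Ref.~\cite{LR} and extended to all orders by Sasaki, V\"aliviita and Wands \cite{SVW}. The same approximation underlies recent analytic work on the non-perturbative regime \cite{AIPV}.

Gradual decay has been studied numerically, at linear order \cite{MWU} and beyond \cite{ML,SVW,KLTTY}. For a constant width, Ref.~\cite{SVW} found that the constant $-5/3$ in Eq.~(\ref{SD}) becomes $-2.27$ at small $r$, and that the error in $\gnl$ is larger. For two curvatons decaying suddenly, Assadullahi, V\"aliviita and Wands \cite{AVW} found numerically that $\fnl\geq-5/4$, and suggested that this holds for multi-curvaton models in general. Huang \cite{Huang} derived a lower bound, through the Cauchy--Schwarz inequality, for many subdominant curvatons that decay suddenly and simultaneously. We know of no bound that covers gradual decays, or any number of decays at different epochs.

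The goal of this paper is to find which values of $\fnl$ are possible at a given $r$ when the decay law is left free. It is convenient to write
\be
\label{theta}
\fnl=\frac{5}{4r}-\frac52+\frac56\,(1-r)\,\vartheta\,,
\ee
so that Eq.~(\ref{SD}) corresponds to $\vartheta=1$. We prove that $\vartheta>0$ for any number of curvatons with any distributions of lifetimes. For one curvaton we prove that the set of possible values is exactly
\be
\label{band}
0<\vartheta\leq\frac{2}{3-r+\sqrt{(1-r)(9-r)}}\,.
\ee
The right-hand side is smaller than one for all $r<1$, so no distribution of lifetimes reproduces Eq.~(\ref{SD}).

The plan is the following. Section~\ref{sec:lin} sets up the model and treats linear perturbations. Section~\ref{sec:second} derives the two bounds, shows that they are optimal and goes beyond second order. Section~\ref{sec:H} treats decays triggered by the local density, which include the sudden-decay models of Refs.~\cite{BMR,AVW}. We conclude in Section~\ref{sec:concl}.

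\section{The curvature perturbation at linear order for an arbitrary decay law}
\label{sec:lin}

We consider free fields $\sigma_1,\dots,\sigma_n$ with non-zero mean values and Gaussian fluctuations whose spectra have a common shape. We make the usual assumptions \cite{SVW,AVW}. The radiation left by the inflaton is unperturbed. The fields start to oscillate while their density is negligible and long before any of them decays, so that the fluid description can be extended back to $t=0$. On super-horizon scales each region evolves as a separate flat universe, and $\zeta$ is the perturbation of the expansion $N$ up to a final slice of uniform density \cite{deltaN,LR}.

Let $S_i(t)$ be the fraction of the quanta of $\sigma_i$ that have not decayed into radiation by the local proper time $t$. We require only that $S_i$ be the same in all regions, non-negative and non-increasing, with
\be
\label{law}
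S_i(0^+)=1\,,\qquad \int_0^\infty S_i(t)\,t^{-1/2}\,dt<\infty\,.
\ee
The last condition ensures that the entropy released is finite. A constant width corresponds to $S_i=e^{-\Gamma_i t}$. The total matter density is then
\be
\rho_\sigma=\frac{6M_P^2\,W}{a^3}\,,\qquad W=\sum_i A_iS_i(t)\,,\qquad A_i\propto\sigma_i^2\,,
\ee
where $\sigma_i$ is the local field value before the oscillations and $M_P$ is the reduced Planck mass.

Energy conservation gives $d(a^4\rho)/dt=a^4H\rho_\sigma$. In terms of $b=a^2/2$ and $u=a^2H$, this and the Friedmann equation become
\be
\label{eom}
\dot b=u\,,\qquad \dot u=\frac{W}{\sqrt{2b}}\,,\qquad b(0)=0\,,\qquad u(0)=u_0>0\,.
\ee
The comoving radiation energy $R=a^4\rho_\gamma/3M_P^2=u^2-2aW$ obeys $dR=-2a\,dW\geq0$. Hence the matter fraction $\Omega=2aW/u^2$ is always smaller than one. At late times $u$ tends to a constant $u_\infty$ and $a=(u_\infty/H)^{1/2}$, so that to all orders
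\be
\label{zeta}
\zeta=\frac12\ln\frac{u_\infty(\sigma_i)}{u_\infty(\bar\sigma_i)}\,.
\ee

We shall differentiate the solution with respect to $u_0$ and $A_i$. To justify this, write Eq.~(\ref{eom}) as
\be
\label{volterra}
u(t)=u_0+\int_0^t\frac{W(t')\,dt'}{\sqrt{2t'\,\langle u\rangle(t')}}\,,
\ee
where $\langle u\rangle(t)=b/t\geq u_0$ is the average of $u$ over $[0,t]$. By Eq.~(\ref{law}) this is a Volterra equation with an integrable kernel. Picard iteration converges uniformly on $[0,\infty]$ and the linearized equation is uniquely solvable. The implicit function theorem then shows that $u$ is analytic in $(u_0,A_i)$ in the supremum norm, also at $A_i=0$. The derivatives of $\ln u$ and $\ln b$ are therefore bounded and may be evaluated in the limit $t\to\infty$. They approach their initial values at the rate $O(t^{1/2})$.

Let $\delta$ be the derivative at fixed $t$ along a one-parameter family of solutions, and set
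\be
X=\delta\ln u\,,\quad Y=\delta\ln b\,,\quad \Lambda=\delta\ln W\,,\qquad
v=\Lambda-X-\tfrac12Y\,,\quad D=X-Y\,.
\ee
A prime will denote the derivative with respect to $y=\ln b$ of the unperturbed solution, for which
\be
(\ln u)'=\omega\equiv\Omega/4\,,\qquad 0\leq\omega<1/4\,.
\ee
Since $d\ln u/dt\propto Wu^{-1}b^{-1/2}$ and $d\ln b/dt=u/b$, we have
\be
\label{first}
X'=\omega v\,,\qquad Y'=D\,.
\ee
If the decay is complete at a finite time, all terms proportional to $\omega$ are absent from then on.

One solution of Eq.~(\ref{first}) plays a special role, namely the response to a change of $u_0$ at fixed $W$. We write it as
\be
\frac{\partial\ln u}{\partial\ln u_0}=P\,,\qquad \frac{\partial\ln b}{\partial\ln u_0}=qP\,,
\ee
with $P=q=1$ initially. It satisfies
\be
\label{Pq}
P'=-\lambda P\,,\qquad q'=1-q+\lambda q\,,\qquad \lambda\equiv\omega\left(1+\frac q2\right).
\ee
Put $\kappa=q-1$. Then $(e^y\kappa)'=e^y\lambda q$, and $\omega$ behaves as a positive multiple of $e^{y/2}$ at early times. Thus $\kappa$ is positive, and it is of exact order $e^{y/2}$ as $y\to-\infty$. At $q=2$ we would have $q'=4\omega-1<0$. Therefore
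\be
\label{qrange}
1<q<2
\ee
at all times, and $P$ decreases from $1$ to a limit $P_\infty>0$.

From Eq.~(\ref{zeta}) the linear curvature perturbation is
\be
\zeta^{(1)}=\sum_i r_i\,\zeta^{(1)}_{\sigma_i}\,,\qquad
\zeta^{(1)}_{\sigma_i}=\frac23\frac{\delta\sigma_i}{\bar\sigma_i}\,,\qquad
r_i=\frac32\frac{\partial\ln u_\infty}{\partial\ln A_i}\,.
\ee
Eq.~(\ref{eom}) is invariant under $a\to\ell a$, $u\to\ell^2u$, $A_i\to\ell^3A_i$. Euler's relation then gives the total transfer coefficient
\be
\label{r}
r\equiv\sum_i r_i=1-P_\infty\,,\qquad 0<r<1\,.
\ee
For one field this is the parameter $r$ of Refs.~\cite{BMR,SVW}.

\section{Second-order curvature perturbation from any number of curvatons}
\label{sec:second}

We now denote by $X_2$, $Y_2$ and $\Lambda_2$ the second derivatives $\delta^2$ of $\ln u$, $\ln b$ and $\ln W$. They obey
\be
\label{second}
X_2'=\omega\left(v^2+\Lambda_2-X_2-\tfrac12Y_2\right),\qquad Y_2'=D^2+X_2-Y_2\,.
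\ee
Consider a straight line in field space, $\delta\sigma_i=\xi_i$, with $u_0$ fixed, so that $X$, $Y$, $X_2$ and $Y_2$ vanish initially. If $C_{ij}$ is the covariance of the fields, the $\delta N$ expression for the non-linear parameter \cite{LR} is obtained by choosing $\xi_i=C_{ij}N_{,j}$:
\be
\label{fnlX}
\fnl=\frac56\,\frac{N_{,ij}\,\xi_i\xi_j}{(N_{,i}\,\xi_i)^2}=\frac53\left.\frac{X_2}{X^2}\right|_\infty .
\ee
The argument that follows holds for every direction $\xi_i$.

At each time $W$ is a non-negative quadratic form in the fields, so $(\delta W)^2\leq2W\delta^2W$. Equivalently,
\be
\epsilon\equiv\Lambda_2+\tfrac12\Lambda^2\geq0\,.
\ee
We introduce $\cX=X_2+\frac34X^2$ and $\cY=Y_2+\frac34Y^2$. Substituting $\Lambda=v+X+Y/2$ in Eq.~(\ref{second}) and using Eq.~(\ref{first}), we find
\be
\cX'=\omega\left(E-\cX-\tfrac12\cY\right),\qquad \cY'=\cX-\cY+\tfrac14D^2\,,\qquad
E\equiv\epsilon+\tfrac12v^2+\tfrac12vD+\tfrac14D^2\,.
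\ee
Both sources are non-negative, but $\cY$ enters the first equation with a negative sign. Physically, a region that has expanded more has diluted its matter. To control this term we use the combination $\Theta=q\cX-\cY$, for which Eq.~(\ref{Pq}) makes the system triangular:
\begin{align}
\Theta'&=-\left(1-\tfrac12\omega q\right)\Theta+\omega qE-\tfrac14D^2\,,\label{Theta}\\
\cX'&=-\lambda\cX+\omega\left(E+\tfrac12\Theta\right).\label{cX}
\end{align}

The key step is the inequality
\be
\label{key}
\Theta\geq c\,D^2\,,\qquad c\equiv\frac14+\frac{3}{4\kappa}\,.
\ee
To prove it, set $\Delta=\Theta-cD^2$. We have $D'=\omega v-D$, and Eq.~(\ref{Pq}) gives
\be
c-\frac14-c'=\frac{3\,\omega q(2+q)}{8\kappa^2}\,.
\ee
When these are combined with Eq.~(\ref{Theta}), the terms on the right that are not proportional to $\omega$ cancel, leaving
\be
\label{Delta}
\Delta'+\left(1-\tfrac12\omega q\right)\Delta
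=\omega\left[q\epsilon+\frac q2\,v^2-\frac{3-\kappa^2}{2}\,v\,\frac D\kappa
+\frac{3q}{8}\left(\kappa^2+2\kappa+3\right)\frac{D^2}{\kappa^2}\right].
\ee
The quadratic form in $(v,D/\kappa)$ is non-negative, because for $0<\kappa<1$
\be
(3-\kappa^2)^2\leq9\leq3q^2\left(\kappa^2+2\kappa+3\right).
\ee
As $y\to-\infty$ we have $\Theta\to0$ and $D^2/\kappa=O(e^{y/2})$, so $\Delta\to0$. Since $1-\omega q/2>0$, Eq.~(\ref{Delta}) implies $\Delta\geq0$, which is Eq.~(\ref{key}).

We insert Eq.~(\ref{key}) into the source of Eq.~(\ref{cX}) and minimize over $D$:
\be
E+\frac\Theta2\geq\frac{v^2}{2}+\frac{vD}{2}+\frac{3q}{8\kappa}D^2
\geq\frac{2q+1}{6q}\,v^2
=\left[\frac{3}{2(2+q)}+\frac{\kappa^2}{3q(2+q)}\right]v^2\,.
\ee
Dropping the last term, and using $X'=\omega v$, gives
\be
\label{diffineq}
\left(\frac{\cX}{P}\right)'\geq\frac34\,\frac{X'^2}{\lambda P}\,,
\ee
with strict inequality wherever $X'\neq0$. On the other hand $\int\lambda P\,dy=1-P_\infty=r$, so the Cauchy--Schwarz inequality gives $X_\infty^2\leq r\int X'^2(\lambda P)^{-1}dy$. Both integrals run over the interval where $\omega>0$. Integrating Eq.~(\ref{diffineq}) we obtain
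\be
\label{cXbound}
\cX_\infty\geq\frac34\,\frac{1-r}{r}\,X_\infty^2\,,
\ee
and the inequality is strict if $X_\infty\neq0$. Eq.~(\ref{fnlX}) now yields
\be
\label{lower}
\boxed{\;\fnl>\frac{5}{4r}-\frac52>-\frac54\;}
\ee
This is our first main result. It holds for any number of curvatons, any masses, any covariance matrix and any decay laws obeying Eq.~(\ref{law}).

Note also that $\delta^2u^{3/4}=\frac34u^{3/4}\cX$. Eq.~(\ref{cXbound}) holds at every point and in every direction (by continuity where some $\sigma_i$ vanishes). It therefore shows that $e^{3\zeta/2}$ is a convex function of the fields. In particular $e^{3\zeta/2}\geq1+\frac32\zeta^{(1)}$ for fluctuations of any size.

\subsection{Non-Gaussianity of a single curvaton}

With several curvatons $\fnl$ can be large even for $r$ close to one \cite{AVW}. With a single curvaton we now show that $r$ almost fixes it. In this case $dN/d\ln A=r/3$, and therefore \cite{SVW}
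\be
\label{fnlr}
\fnl=-\frac{5}{4r}+\frac{5}{2r^2}\frac{dr}{d\ln A}\,.
\ee
By scale invariance $r$ depends only on $Au_0^{-3/2}$, so we may vary $\ln u_0$ instead of $A$. For this family $\Lambda=\Lambda_2=0$, $X=P$, $v=-(1+q/2)P$ and $D=-\kappa P$. We define
\be
\nu=\frac{X_2}{P^2}\,,\qquad \mu=\frac{qX_2-Y_2}{qP^2}-\kappa\,,
\ee
both of which vanish initially. Then $dr/d\ln A=\frac23(1-r)^2\nu_\infty$ and
\be
\label{fnlnu}
\fnl=-\frac{5}{4r}+\frac53\,\frac{(1-r)^2}{r^2}\,\nu_\infty\,.
\ee
Eq.~(\ref{second}) gives $(qX_2-Y_2)'=-(1-\omega q/2)(qX_2-Y_2)+\omega qv^2-D^2$. Together with Eq.~(\ref{Pq}), this leads to
\be
\label{munu}
\mu'=-\frac\mu q+\omega\left[(1+q)\mu+\frac34q^2\right],\qquad
\nu'=\lambda(\nu+1)+\frac{\omega q}{4}\,(3q+2\mu)\,.
\ee
The first equation shows that $\mu\geq0$. As long as $\omega>0$ we can take $s=-\ln P$ as the time variable, and afterwards $P$ and $\nu$ are constant. The equations become
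\begin{align}
\frac{dq}{ds}&=q-\frac{2(q-1)}{\omega(2+q)}\,,\label{sq}\\
\frac{d\mu}{ds}&=\frac{1}{2+q}\left[2(1+q)\mu+\frac32q^2-\frac{2\mu}{\omega q}\right],\label{smu}\\
\frac{d\nu}{ds}&=\nu+1+\frac{q(3q+2\mu)}{2(2+q)}\,.\label{snu}
\end{align}
For every decay law $s$ runs from $0$ to $-\ln(1-r)$, and the law enters only through $\omega(s)$.

We first find the largest possible $\omega(s)$. Let $Z=\sqrt R/u=\sqrt{1-4\omega}$. Since $R$ never decreases,
\be
dZ=-\omega Z\,dy+d\Pi\,,
\ee
where $d\Pi$ is a non-negative measure that vanishes precisely when no decays occur. Using $4\omega=1-Z^2$ and Eq.~(\ref{Pq}), the quantity $B=q(1+Z)-2$ is found to obey
\be
dB=-\tfrac12\left(1+Z-\omega q\right)B\,dy+q\,d\Pi\,.
\ee
As $B$ vanishes initially, $B\geq0$, that is $q/2\geq1/(1+Z)$. The function $2Z^2/(1+Z)$ is increasing, so
\be
d\ln\frac{2Z^2}{1+Z}\geq-\omega\left(1+\frac{1}{1+Z}\right)dy\geq-\lambda\,dy=d\ln P\,.
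\ee
It follows that $P\leq2Z^2/(1+Z)$. If $z(s)\in(0,1]$ is defined by
\be
\label{z}
P=e^{-s}=\frac{2z^2}{1+z}\,,
\ee
we conclude that $Z\geq z$, or
\be
\label{omegamax}
\omega(s)\leq\omega_*(s)\equiv\tfrac14\left(1-z^2\right).
\ee

All these inequalities are equalities as long as no decay has occurred. We label with a star the solution with constant $W$, for which $z=Z=u_0/u$. For it Eq.~(\ref{z}) holds at fixed $t$ for every $u_0$. Differentiating, with $\partial\ln z/\partial\ln u_0=1-P$, we find
\be
\label{nustar}
\nu_*=\frac{1-P}{P}\,\frac{2+z}{1+z}\,.
\ee

We now compare a general solution with the starred one at equal $s$. For $q>1$ and $\mu\geq0$, the right-hand side of Eq.~(\ref{sq}) increases with $\omega$. That of Eq.~(\ref{smu}) is non-decreasing in $\omega$ and $q$, and that of Eq.~(\ref{snu}) increases with $q$ and $\mu$. Wherever $q>q_*$, Eqs.~(\ref{sq}) and (\ref{omegamax}) give $d(q-q_*)/ds\leq q-q_*$. The difference vanishes at $s=0$, so $q\leq q_*$ throughout. Next, wherever $\mu>\mu_*$ we have $d(\mu-\mu_*)/ds\leq2(\mu-\mu_*)$, so $\mu\leq\mu_*$. Finally, Eq.~(\ref{snu}) gives $\nu\leq\nu_*$.

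Equality at the final time requires $q=q_*$ for all $s$, hence $\omega=\omega_*$ almost everywhere, hence $d\Pi=0$ until the matter has disappeared. It therefore occurs only if all quanta have the same lifetime.

Evaluating Eq.~(\ref{nustar}) at $P=1-r$, where
\be
\label{zr}
z=\frac{1-r+\sqrt{(1-r)(9-r)}}{4}\,,\qquad r=\frac{(1-z)(1+2z)}{1+z}\,,
\ee
and using Eqs.~(\ref{fnlnu}) and (\ref{lower}), we arrive at our second main result:
\be
\label{main}
\boxed{\;\frac{5}{4r}-\frac52<\fnl\leq\frac{5}{4r}-\frac52+\frac56\,\frac{1-r}{1+2z}\;}
\ee
This is Eq.~(\ref{band}). The width of the interval is $5z^2/[3(1+z)(1+2z)]$, which is less than $5/18$. The sudden-decay value (\ref{SD}) exceeds the upper bound by $5(1-r)z/[3(1+2z)]$. This excess tends to $5/9$ at small $r$, twice the full width of the interval.

Eq.~(\ref{main}) also shows that $\fnl$ is positive for $r\leq1/2$ and negative for $r>0.538$, whatever the decay law. For a constant width, Ref.~\cite{SVW} found numerically that the sign changes at $r=0.53$, whereas Eq.~(\ref{SD}) gives $0.58$.

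\subsection{Optimality of the bounds}

To see that every value in Eq.~(\ref{main}) occurs, set $u_0=1$ and consider, for $T\geq1$,
\be
\label{ST}
S_T(t)=\min\left(1,t^{-1/2}\right)\quad(t<T)\,,\qquad S_T(t)=0\quad(t\geq T)\,.
\ee
By Eq.~(\ref{fnlr}), the lower bound is equivalent to $d\ln[r/(1-r)]/d\ln A>1$. For each $T$ there is thus exactly one value $A(T)$ that gives a prescribed $r$. By Eq.~(\ref{volterra}), both $A(T)$ and the resulting $\fnl$ are continuous in $T$. At $T=1$ all lifetimes are equal and the upper bound is attained.

For large $T$ we use $b\leq ut$, which has two consequences. First, $\omega=aW/2u^2\leq A$ at all times. Second, $\dot u\geq A/(t\sqrt{2u})$ for $1<t<T$, so that $u_\infty^{3/2}\geq1+A\ln T$. Since $\lambda\geq\frac32\omega$, we have $1-r\leq u_\infty^{-3/2}$, and hence
\be
A(T)\leq\frac{r}{(1-r)\ln T}\longrightarrow0\,.
\ee
Eqs.~(\ref{Pq}) and (\ref{munu}) then show that $\kappa$ and $\mu$ are $O(A)$ uniformly in time. Eq.~(\ref{snu}) reduces to $d\nu/ds=\nu+\frac32+O(A)$, so $\nu_\infty\to3r/[2(1-r)]$. By Eq.~(\ref{fnlnu}), $\fnl$ tends to the lower bound, and by continuity it takes all intermediate values.

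The lower bound is thus approached when a small matter fraction is maintained over many e-folds, a situation similar to the stasis epochs of Ref.~\cite{stasis}.

\subsection{Beyond second order}

For one curvaton the bounds hold at every value of $A$, so they can be integrated. By Eq.~(\ref{fnlr}) they read
\be
r(1-r)<\frac{dr}{d\ln A}\leq\frac23\,r(1-r)\,\frac{2+z}{1+z}\,.
\ee
Hence $r(A)$ lies between the solutions of the two limiting equations that share its value at $A=\bar A$. The ordering is reversed for $A<\bar A$, and so is the orientation of the integral $\zeta=\frac13\int_{\bar A}^A r\,d\ln A$. We therefore have $\zeta_-\leq\zeta\leq\zeta_+$ for every $\sigma$.

The lower equation is elementary. The upper one is solved by the fixed-lifetime law, for which Eq.~(\ref{eom}) with $u_0=1$ integrates to $6A^2t=(u-1)^2(u+2)$. The two envelopes are
\be
\label{envelope}
e^{3\zeta_-}=1-r+r\,\frac{\sigma^2}{\bar\sigma^2}\,,\qquad
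\left(e^{2\zeta_+}-z\right)^2\left(e^{2\zeta_+}+2z\right)=(1-z)^2(1+2z)\,\frac{\sigma^4}{\bar\sigma^4}\,,
\ee
with $e^{2\zeta_+}\geq z$ and with $r$ and $z$ evaluated on the background. Because these bounds are pointwise, they also bound the tail probabilities of $\zeta$ for any decay law.

At small $r$ the dependence on the law can be made explicit. Set $u_0=1$, regard $S$ as a function of $\eta=\sqrt{2t}$, and let $\alpha=A\int_0^\infty S\,d\eta$. To first order in $A$,
\be
b=t+\frac A2\int_0^\eta\left(\eta^2-\tilde\eta^2\right)S(\tilde\eta)\,d\tilde\eta\,.
\ee
Inserting this into Eq.~(\ref{eom}) gives $u_\infty=1+\alpha-\frac14(1-I)\alpha^2+O(\alpha^3)$, where
\be
I=\frac{2}{\left(\int_0^\infty S\,d\eta\right)^2}\int_0^\infty d\eta\,S(\eta)\int_0^\eta d\tilde\eta\,S(\tilde\eta)\,\frac{\tilde\eta^2}{\eta^2}\,.
\ee
Since $S$ is non-increasing, the inner integral is at most $\frac13\int_0^\eta S\,d\tilde\eta$, so $0<I\leq1/3$. We thus have $2N=\alpha-\frac14(3-I)\alpha^2+O(\alpha^3)$ up to a constant, with $\alpha\propto\sigma^2$ and $r=\frac32\alpha+O(\alpha^2)$. Using Eq.~(\ref{fnlr}) and $\gnl=\frac{25}{54}N_{,\sigma\sigma\sigma}/N_{,\sigma}^3$, we find
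\be
\fnl=\frac{5}{4r}-\frac52+\frac56I+O(r)\,,\qquad
\gnl=-\frac{25\,(3-I)}{12\,r}+O(1)\,.
\ee
The decay law therefore affects the trispectrum at leading order. For every law,
\be
-5<\lim_{r\to0}\frac{\gnl}{\fnl}\leq-\frac{40}{9}\,,
\ee
which excludes the sudden-decay relation $\gnl\simeq-\frac{10}{3}\fnl$ \cite{SVW}.

For a constant width $S=e^{-\Gamma\eta^2/2}$, and polar coordinates give $I=\frac4\pi\int_0^{\pi/4}\tan^2\theta\,d\theta=\frac4\pi-1$. Hence
\be
\label{exp}
\fnl=\frac{5}{4r}-\frac{10}{3}\left(1-\frac1\pi\right)+O(r)\,,\qquad
\gnl=-\frac{25}{3r}\left(1-\frac1\pi\right)+O(1)\,.
\ee
The constant in $\fnl$ equals $-2.272\ldots$, in agreement with the numerical value $-2.27$ of Ref.~\cite{SVW}. The leading term of $\gnl$ is $36\%$ larger in magnitude than its sudden-decay counterpart $-25/(6r)$.

\section{A comment on decays triggered by the local density}
\label{sec:H}

It may seem surprising that a fixed lifetime, which is an instantaneous decay, does not reproduce Eq.~(\ref{SD}). The reason is that the usual approximation places the decay on the slice $H=\Gamma$, which is not a slice of constant proper time. To include this case, let each $S_i$ be a function of the local Hubble rate. We assume that it is non-increasing in $\tau=-\ln H$, that it tends to one at early times, and that $\int S_i\,e^{\tau/2}d\tau<\infty$. The models of Refs.~\cite{BMR,AVW} correspond to $S_i=\theta(H-\Gamma_i)$.

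In this section a prime denotes $d/d\tau$ and variations are taken at fixed $H$. Since $\dot\tau=(4-\Omega)H/2$, the dynamics reduces to a single equation,
\be
(\ln u)'=\frac{\Omega}{4-\Omega}\,,\qquad \Omega=2\,W\,e^{\tau/2}\,u^{-3/2}<1\,.
\ee
Its right-hand side and its parameter derivatives are integrable in $\tau$, and Eqs.~(\ref{zeta}), (\ref{r}), (\ref{fnlX}) and (\ref{fnlnu}) still hold. With the new definitions
\be
v=\Lambda-\tfrac32X\,,\qquad \lambda=\frac{6\Omega}{(4-\Omega)^2}\,,\qquad \chi=\frac{4+\Omega}{4-\Omega}\,,
\ee
the perturbations obey
\be
\label{Hpert}
P'=-\lambda P\,,\qquad X'=\tfrac23\lambda v\,,\qquad X_2'=-\lambda X_2+\tfrac23\lambda\left(\chi v^2+\Lambda_2\right).
\ee
Along a straight line in field space this gives
\be
\cX'=-\lambda\cX+\tfrac23\lambda\left[\left(\chi-\tfrac12\right)v^2+\epsilon\right].
\ee
Because $\chi>1$ whenever $\lambda>0$, we recover Eq.~(\ref{diffineq}), and with it the bound (\ref{lower}) and the convexity of $e^{3\zeta/2}$. This proves the inequality $\fnl\geq-5/4$ of Ref.~\cite{AVW} in its original setting, extends it to any number of curvatons, and sharpens it at every $r$.

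For one curvaton we again vary $u_0$, so that $v=-\frac32P$. Eq.~(\ref{Hpert}) then integrates to
\be
\label{nuH}
(1-r)\,\nu_\infty=\frac32\int_{1-r}^1\chi\,dP\,.
\ee
Since $W$ does not increase, $d\ln\Omega\leq2(1-\Omega)(4-\Omega)^{-1}d\tau$. It follows that
\be
d\ln\frac{4(1-\Omega)}{4-\Omega}\geq-\lambda\,d\tau=d\ln P\,.
\ee
Thus $P\leq4(1-\Omega)/(4-\Omega)$, which is equivalent to $\chi\leq(5-2P)/3$, with equality until the first decay. Eq.~(\ref{nuH}) gives $(1-r)\nu_\infty\leq r(3+r)/2$, and Eq.~(\ref{fnlnu}) becomes
\be
\label{bandH}
\frac{5}{4r}-\frac52<\fnl\leq\frac{5}{4r}-\frac53-\frac{5r}{6}\,.
\ee
The lower end is approached by the laws (\ref{ST}) with $t$ replaced by $1/H$. Indeed, for these $\Omega\leq2A$ and $(1-r)^{-1}\geq u_\infty^{3/2}\geq1+\frac34A\ln T$, so that $A\to0$ and $\chi\to1$ as $T\to\infty$. The formula of Ref.~\cite{BMR} is therefore the exact maximum of $\fnl$ over all density-triggered decay laws.

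The two sections together explain the known discrepancy at small $r$. The constant term of $\fnl$ moves from $-1.67$ to $-2.22$ when an instantaneous decay is placed at fixed proper time instead of fixed density. Spreading the lifetimes exponentially moves it only from $-2.22$ to $-2.27$.

\section{Conclusions}
\label{sec:concl}

We have found the exact range of non-Gaussianity that a free curvaton can produce at a given transfer coefficient, Eq.~(\ref{main}), with no assumption on the shape of its lifetime distribution. The lower bound holds for any number of curvatons. A measurement of $\fnl$ thus implies $r>5/(4\fnl+10)$ in all these models, and a value at or below $-5/4$ would exclude them all. The difference from Eq.~(\ref{SD}) for a single field is well below the Planck uncertainty, $\fnl=-0.9\pm5.1$ \cite{Planck}. It becomes relevant as the error approaches unity, and it affects $\gnl$ at leading order.

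If a single curvaton evolves non-linearly before it oscillates, with amplitude $g(\sigma)$, the term $5gg''/(4rg'^2)$ is added to $\fnl$ for any decay law \cite{SVW}, and the interval (\ref{main}) is simply shifted. Our proofs do not cover widths that are modulated by another field or that depend on the temperature \cite{KLTTY}. It would be interesting to include such cases, and to find the optimal bounds on $\gnl$ at finite $r$.

\end{document}
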